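\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\sacl}{\operatorname{sacl}}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Aut-undistorted elements of graph products]{Aut-undistorted elements and invariant quasimorphisms in right angled Artin and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
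\keywords{Artin groups, Coxeter groups, free groups, quasimorphisms, Aut-invariant norm}

\begin{abstract}
We determine which elements of a graph product of finitely generated abelian groups are undistorted in the $\Aut$-invariant word norm. Each of them is detected by a homogeneous quasimorphism invariant under a fixed finite index subgroup of the automorphism group, and every other element generates a bounded subgroup. We also determine the elements of positive stable autocommutator length and prove a spectral gap. This last result is new already for free groups.
\end{abstract}

\maketitle

Let $W$ be a graph product of finitely generated abelian groups, for instance a right angled Artin or Coxeter group. The $\Aut$-invariant word norm $|\cdot|$ on $W$ counts how many automorphic images of generators are needed to write an element. Marcinkowski \cite{mar} proved that $W$ contains elements undistorted in this norm, unless $W=\Z^n\times D_\infty^m\times F$ with $n\neq1$ and $F$ finite, in which case the norm is bounded. He asked three further questions \cite[Problems 5.1--5.3]{mar}. Does $W$ admit $\Aut$-invariant quasimorphisms? Is every element either bounded or detected by a quasimorphism which is Lipschitz for the norm? Which elements are undistorted?

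The first question was answered in many cases by Karlhofer \cite{kar} and in general by Fournier-Facio and Wade \cite{ffw}: if $W$ is not virtually abelian, the space of $\Aut$-invariant homogeneous quasimorphisms is infinite dimensional. This is an existence result. The problem of deciding which elements such quasimorphisms detect is raised in \cite{ffw}, already for free groups. The other two questions have been answered for free groups, where an element is undistorted exactly when it lies in no proper free factor \cite{bm}. In a right angled Coxeter group the norm is equivalent to the bi-invariant norm, for which the dichotomy is proved in \cite{bgkm}. The quasimorphisms used for these two results are counting quasimorphisms, and they are not required to be invariant under automorphisms.

In this paper we answer the second and third questions for every $W$, using invariant quasimorphisms. We first state the result for Artin and Coxeter groups; the general form is Theorem \ref{t:main2}. Every element is a commuting product of irreducible factors, that is, of elements whose support is not a join (see Section \ref{s:gp}).

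\begin{theorem}\label{t:main}
Let $W$ be the right angled Artin or Coxeter group of a graph with vertex set $V$. There is a finite index subgroup $H\leqslant\Aut(W)$ such that every $x\in W$ satisfies exactly one of the following.
\begin{enumerate}
\item $|x^n|\leqslant 2\#V$ for all $n$.
\item $|x^n|\geqslant |n|/(198\#V)$ for all $n$, and $q(x)\neq0$ for some $H$-invariant homogeneous quasimorphism $q$.
\end{enumerate}
In the Coxeter case, {\rm(1)} holds if and only if every irreducible factor of $x$ is conjugate to its inverse. In the Artin case, {\rm(1)} holds if and only if for every irreducible factor $y$, with support $\Lambda$, either $\Lambda=\{u\}$ and $\Lk(v)\subseteq\St(u)$ for a vertex $v\neq u$, or $\#\Lambda\geqslant2$ and $y$ is conjugate into $P$ for some decomposition $W_{V-\Lk(\Lambda)}=P*\Z$.
\end{theorem}

The order $1/\#V$ in (2) is optimal (Example \ref{e:sharp}). One cannot take $H=\Aut(W)$: the commutator of a basis of $F_2$ is undistorted, but an automorphism inverts it. In Theorem \ref{t:sacl} we describe exactly the elements of $W$ detected by quasimorphisms invariant under the whole of $\Aut(W)$, and we show that the stable autocommutator length $\sacl$ has a gap above $0$. Both the vanishing locus and the existence of a gap are asked about in \cite[Section 3]{ffw}. For free groups the answer reads as follows.

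\begin{theorem}\label{t:free}
Let $n\geqslant2$ and $x\in F_n$. If $x$ lies in a proper free factor or is inverted by an automorphism, then $\sacl(x)=0$. Otherwise some $\Aut(F_n)$-invariant homogeneous quasimorphism is non-zero on $x$, and $\sacl(x)\geqslant 1/144$.
\end{theorem}

The proof goes as follows. We show that an element with no evident reason to be bounded becomes \emph{filling} in one of the invariant quotients introduced in \cite{mar}. To a filling element we attach a pair of sets which crosses none of its translates under the automorphism group, and we count nested translates. The main step is the case of a free product (Section \ref{s:free}). There the pair comes from comparing the halfspaces of any two Grushko trees along the axis of the element, with an error independent of the trees.

Several ingredients are adapted from earlier work. Counting nested pairs is an oriented version of Bowditch's annulus systems \cite{bow}; see also \cite{pz}. Lemma \ref{l:whitehead} is a cut vertex argument in the tradition of Whitehead and Stallings \cite{sta}, extended to free products in \cite{gh}. The closest results to it are in \cite{bm} and \cite{bbw}, where the overlap of a proper free factor of $F_n$ with the axis of a filling element is bounded. Restricting quasimorphisms from $\Aut(G)$ to $\Inn(G)$ is the strategy of \cite{bm,ffw}. The graph in Section \ref{s:conn} plays the role of the hyperbolic graph used by Genevois \cite{gen}. The criterion in Theorem \ref{t:sacl} is modelled on the one for mapping class groups in \cite{bbf}.

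\section{Aut-invariant word norm and quasimorphisms}\label{s:qm}

Let $G$ be a group with a finite symmetric generating set $S$. We write $|\cdot|$ for the word norm of $\bar S=\Aut(G)S$. Its bi-Lipschitz class does not depend on $S$. We let $G$ act through inner automorphisms on any set on which $\Aut(G)$ acts.

A function $q\colon G\to\mathbf R$ is a \textbf{quasimorphism} if its \textbf{defect} $D(q)=\sup|q(gh)-q(g)-q(h)|$ is finite. It is \textbf{homogeneous} if $q(g^n)=nq(g)$ for all $g$ and $n$. Homogeneous quasimorphisms are class functions and are additive on commuting elements. The homogenisation $\lim q(g^n)/n$ of a quasimorphism $q$ has defect at most $2D(q)$ \cite{scl}. If $|q|\leqslant K$ on $\bar S$, then
\begin{equation}\label{e:lip}
|q(g)|\leqslant (K+D(q))\,|g|\qquad(g\neq1).
\end{equation}
In particular, a quasimorphism invariant under a finite index subgroup of $\Aut(G)$ is Lipschitz for $|\cdot|$.

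The \textbf{stable autocommutator length} $\sacl$ is the stabilisation of the word length in the elements $\phi(g)g^{-1}$, where $\phi\in\Aut(G)$ and $g\in G$. Every $\Aut(G)$-invariant homogeneous quasimorphism satisfies
\begin{equation}\label{e:sacl}
|q(g)|\leqslant 2D(q)\sacl(g)\qquad\text{whenever }\sacl(g)<\infty.
\end{equation}
Conversely, if $\sacl(g)<\infty$ and all such $q$ vanish on $g$, then $\sacl(g)=0$. This is the Bavard duality of \cite{kkmm}; see \cite[Section 3]{ffw} for both statements.

Let $\Omega$ be a set. An \textbf{annulus} is an ordered pair $s=(s^-,s^+)$ of disjoint subsets whose union is not $\Omega$. We write $s<t$ if $s^+\cup t^-=\Omega$. This implies $s^-\subsetneq t^-$ and $t^+\subsetneq s^+$, so $<$ is a strict partial order. Two annuli \textbf{cross} if all four sets $s^\pm\cap t^\pm$ are non-empty. We say that $s$ \textbf{separates $P$ from $P'$} if $P\subseteq s^-$ and $P'\subseteq s^+$; the order matters. Given a family of annuli, let $[P|P']$ be the supremum of the lengths of chains $t_1<\dots<t_n$ in the family whose terms all separate $P$ from $P'$. We write $ab$ for $\{a,b\}$.

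\begin{lemma}\label{l:count}
Let a group $H$ act on $\Omega$, let $o\in\Omega$ and let $s$ be an annulus. Suppose that no two members of $Hs$ cross and that, for this family, $[a|b]<\infty$ for all $a,b\in Ho$. Then $\lambda(h)=\lim_{n\to\infty}[o|h^no]/n$ exists, and $q(h)=\lambda(h)-\lambda(h^{-1})$ is a homogeneous quasimorphism on $H$ of defect at most $18$. Moreover:
\begin{enumerate}
\item if $\lambda(h)>0$, then $t<h^nt$ for some $t\in Hs$ and $n\geqslant1$;
\item if $s<h^ps$ with $p\geqslant1$, and $s$ separates $h^{-j}o$ from $h^jo$ for some $j$, then $\lambda(h)\geqslant1/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a gluing rule. Let $t_1<t_2$ and $t_3<t_4$ be in $Hs$, where $t_2$ separates $a$ from $bc$ and $t_3$ separates $ab$ from $c$. The points $a,b,c$ lie in three of the sets $t_2^\pm\cap t_3^\pm$, so the fourth, $t_2^-\cap t_3^+$, is empty. Since $\Omega-t_1^+\subseteq t_2^-$ and $\Omega-t_4^-\subseteq t_3^+$, we get $t_1<t_4$.

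In any chain, all terms but at most one contain a given point $b$ in one of their two sets. Together with the gluing rule this gives, for $a,b,c\in Ho$,
$$
[a|bc]+[ab|c]-2\leqslant[a|c]\leqslant[a|bc]+[ab|c]+1 .
$$
Put $Q(a,c)=[a|c]-[c|a]$. For a fixed triple put $f(a)=[a|bc]-[bc|a]$, and define $f(b)$ and $f(c)$ in the same way. Then $|Q(a,c)-f(a)+f(c)|\leqslant3$, so $|Q(a,b)+Q(b,c)+Q(c,a)|\leqslant9$. Hence $h\mapsto Q(o,ho)$ has defect at most $9$. The sequence $[o|h^no]+1$ is subadditive, so $\lambda(h)$ exists, and $q$ is the homogenisation of $h\mapsto Q(o,ho)$.

For (1), put $g=h^n$ and $b_i=g^io$. Take a longest chain separating $b_0$ from $b_3$. All but at most $[b_0|b_1]+[b_2|b_3]+2$ of its terms separate $b_0b_1$ from $b_2b_3$. The number of remaining terms is at least $n\lambda(h)-o(n)$, so for large $n$ there are three of them, $t'<t<t''$. Now $t''$ separates $b_1$ from $b_2b_3$, and $gt'$ separates $b_1b_2$ from $b_3$. The gluing rule gives $t<gt$.

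For (2), the chain $s<h^ps<\dots<h^{pn}s$ separates $h^{-j}o$ from $h^{pn+j}o$.
\end{proof}

An element $x\in G$ is \textbf{filling} if its centraliser $Z(x)$ is infinite cyclic and $x$ lies in no proper free factor of $G$. This property is preserved by automorphisms and by inversion. Let $\nu\colon G\to[0,\infty)$ be a function invariant under automorphisms and inversion. A \textbf{marker of width $p$} for a filling element $x$, with respect to $\nu$, consists of an action of $\Aut(G)$ on a set $\Omega$, an annulus $s$ and a point $o$ such that:
\begin{enumerate}
\item[(M1)] no two members of $\Aut(G)s$ cross and, for this family, $[a|b]<\infty$ for all $a,b\in\Aut(G)o$;
\item[(M2)] $s<x^ps$, and $s$ separates $x^{-j}o$ from $x^jo$ for large $j$;
\item[(M3)] if $z\in G$ and $s<z^ns$ for some $n\geqslant1$, then $z$ is filling; if in addition $\nu(z)\leqslant\nu(x)$, then $z$ and $x$ are positive powers of one generator of $Z(x)$.
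\end{enumerate}

\begin{lemma}\label{l:marker}
Suppose that $x$ has a marker of width $p$. Let $\Inn(G)\leqslant H\leqslant\Aut(G)$, and assume that no element of $H$ inverts $x$. Then there is an $H$-invariant homogeneous quasimorphism $q$ on $G$ with $D(q)\leqslant18$ and $q(x)\geqslant1/p$, such that
\begin{enumerate}
\item[$(\ast)$] if $q(g)\neq0$, then $g$ is filling, and either $\nu(g)>\nu(x)$ or $\phi(g)\in Z(x)$ for some $\phi\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:count} to $H$ and evaluate on inner automorphisms. The result is $H$-invariant because it comes from a class function on $H$. If $\lambda(g)>0$, then by Lemma \ref{l:count}(1) some $z=\phi(g)$ with $\phi\in H$ satisfies $s<z^ns$. So (M3) gives $(\ast)$. By (M2), $\lambda(x)\geqslant1/p$.

Suppose that $\lambda(x^{-1})>0$. By (M3) there are $\phi\in H$ and a generator $r$ of $Z(x)$ such that $x$ and $z=\phi(x)^{-1}$ are positive powers of $r$. The cyclic group $Z(z)=\langle\phi(r)\rangle$ contains $r$, so it centralises $x$ and equals $\langle r\rangle$. Thus $\phi(r)=r^{\pm1}$, and the sign must be negative. Then $\phi$ inverts $x$, a contradiction.
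\end{proof}

\section{Graph products of abelian groups}\label{s:gp}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $W$ be the graph product of cyclic groups $G_v=\langle v\rangle$, each infinite or of prime power order. Every graph product of finitely generated abelian groups has this form. We take $S$ to consist of the elements $v^{\pm1}$ and of all non-trivial elements of the finite groups $G_v$. The set of neighbours of $v$ is $\Lk(v)$, and $\St(v)=\Lk(v)\cup\{v\}$. For $X\subseteq V$ put $\Lk(X)=\bigcap_{v\in X}\Lk(v)$ and $W_X=\langle X\rangle$. Let $R_X\colon W\to W_X$ be the retraction killing $V-X$. We identify $X$ with the subgraph it spans. If $X$ is connected and has at least two vertices, then $W_X$ fixes a vertex in every tree on which it acts with trivial edge stabilisers and no inversions, because each $G_v\times G_w$ with $v,w$ adjacent fixes exactly one.

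Conjugates of the groups $W_X$ are called \textbf{parabolic}. We use the following facts from \cite[Section 3]{am}. The intersection of two parabolic subgroups is parabolic. If $gW_Xg^{-1}\subseteq hW_{X'}h^{-1}$, then $X\subseteq X'$, and the two subgroups are equal if $X=X'$. The normaliser of $W_X$ is $W_{X\cup\Lk(X)}$.

Hence every $x\in W$ lies in a smallest parabolic subgroup $gW_\Lambda g^{-1}$, its \textbf{parabolic closure}. The set $\Lambda$ is the \textbf{support} of $x$. Using retractions, one sees that the support can be computed in any $W_X$ containing $x$. We call $x\neq1$ \textbf{irreducible} if $\Lambda$ is not a join of two non-empty subgraphs. In general $\Lambda$ is a join of subgraphs $\Lambda_1,\dots,\Lambda_r$ which are not joins. The components of $x$ in the direct product of the groups $gW_{\Lambda_i}g^{-1}$ are the \textbf{irreducible factors} of $x$. They have supports $\Lambda_i$.

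\begin{lemma}\label{l:axis}
Let $y$ be irreducible with support $\Lambda$, where $\#\Lambda\geqslant2$ and $\Lk(\Lambda)=\emptyset$. Let $u\in\Lambda$, and let $T$ be the Bass--Serre tree of
$$W=W_{\St(u)}*_{W_{\Lk(u)}}W_{V-u}.$$
Then $y$ is hyperbolic in $T$. If $e$ is an edge of its axis and $M=\#V$, then only the identity fixes all of $e,ye,\dots,y^{M-1}e$. In particular $Z(y)$ is infinite cyclic.
\end{lemma}

\begin{proof}
The set $\Lambda$ lies in neither $\St(u)$ nor $V-u$, so $y$ is hyperbolic. The group $P_j$ fixing $e,\dots,y^je$ is conjugate to $W_{X_j}$, where $\Lk(u)=X_0\supseteq X_1\supseteq\cdots$. As $\#X_0<M$, we have $X_j=X_{j+1}$ for some $j\leqslant M-1$. Then $P_j=P_{j+1}=P_j\cap yP_jy^{-1}$, so $y$ normalises $P_j$. Therefore $\Lambda\subseteq X_j\cup\Lk(X_j)$. Since $u\notin X_j$ and $\Lambda$ is not a join, $\Lambda\subseteq\Lk(X_j)$. So $X_j\subseteq\Lk(\Lambda)=\emptyset$. Finally, $Z(y)$ acts on the axis by translations, and we have shown that this action is faithful.
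\end{proof}

Write $v\leqslant_\tau w$ if either $G_v$ is infinite and $\Lk(v)\subseteq\St(w)$, or $G_v$ and $G_w$ are finite $p$-groups for the same $p$ and $\St(v)\subseteq\St(w)$. By \cite{cg}, the group $\Aut(W)$ is generated by the finite group $\Phi$ of graph automorphisms preserving the orders of the $G_v$, together with:
\begin{itemize}
\item factor automorphisms $w\mapsto w^k$;
\item transvections $v\mapsto vw^k$, for $v\leqslant_\tau w$, $v\neq w$ and suitable $k$;
\item partial conjugations, which conjugate one component of $\Gamma-\St(w)$ by $w$.
\end{itemize}
In each case the other vertices are fixed. These three families generate a normal subgroup $\Aut^0(W)$, which contains $\Inn(W)$, and $\Aut(W)=\Aut^0(W)\Phi$. In particular $\bar S=\Aut^0(W)S$. Commutators and the elements $v^{-2}$ are of the form $\phi(g)g^{-1}$, so $\sacl$ is finite on $W$.

As in \cite{mar}, a set $X\subseteq V$ is a \textbf{lower cone} if $v\leqslant_\tau w\in X$ implies $v\in X$. The first assertion below is from \cite[Section 3]{mar}.

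\begin{lemma}\label{l:cone}
Let $X$ be a lower cone. Every $\phi\in\Aut^0(W)$ induces $\phi_X\in\Aut(W_X)$ with $R_X\phi=\phi_XR_X$. Moreover, $\phi_X$ is the restriction of an element of $\Aut^0(W)$ preserving $W_X$.
\end{lemma}

\begin{proof}
It suffices to consider a generator $\phi$, with $w$ as in the list above. If $w\notin X$, then $R_X\phi=R_X$. If $w\in X$, then $\phi$ preserves both $W_X$ and $\ker R_X$.
\end{proof}

An element $y$ is \textbf{reversible} if $y^k$ is conjugate to $y^{-k}$ for some $k\geqslant1$. This includes the elements of finite order.

\begin{lemma}\label{l:rev}
Let $y$ be irreducible and reversible, with support $\Lambda$. Then $|y^n|\leqslant2\#\Lambda$ for all $n$. If $y$ has infinite order, it is a product of two involutions.
\end{lemma}

\begin{proof}
After conjugating and retracting we may assume that $V=\Lambda$; note that a conjugate in $W$ of an element of $S$ lies in $\bar S$. If $\#\Lambda=1$, then $W$ is finite and $y^n\in S\cup\{1\}$. Otherwise use Lemma \ref{l:axis}. An element $g$ conjugating $y^k$ to $y^{-k}$ reflects the axis of $y$, and the stabiliser of the axis acts on it faithfully. So $y^n=g\cdot gy^n$ is a product of two involutions. By Lemma \ref{l:axis}, applied in parabolic closures, each irreducible factor of an involution is supported on one vertex. Thus an involution is conjugate to a product of at most $\#\Lambda$ elements of $S$.
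\end{proof}

The next lemma is the reason why one subgroup $H$ works for all elements.

\begin{lemma}\label{l:chiral}
There is a finite index subgroup $H\leqslant\Aut(W)$, containing $\Inn(W)$, such that every element of $W$ inverted by an element of $H$ is reversible.
\end{lemma}

\begin{proof}
Let $F$ be the direct product of the finite groups $G_v$, and let $\rho\colon W\to F$ be the natural map. Put $A_v=G_v$ if $G_v$ is infinite. Otherwise let $A_v$ be free on symbols $t_{v,a}$, $a\in G_v$. The graph product $A$ of the $A_v$ over $\Gamma$ is a right angled Artin group. The group $F$ acts on $A$: an element $g\in G_v$ sends $t_{v,a}$ to $t_{v,ga}$ and fixes the other vertex groups.

Define $\iota\colon W\to A\rtimes F$ to be the identity on the infinite $G_v$, and
$$\iota(g)=t_{v,1}^{-1}\,g\,t_{v,1}=t_{v,1}^{-1}t_{v,g}\cdot g$$
on the finite ones. Define $\pi\colon A\to W$ to be the identity on the infinite $G_v$, and $\pi(t_{v,a})=a$. Every $F$-translate of $t_{v,1}^{-1}t_{v,g}$ has the form $t_{v,a}^{-1}t_{v,ag}$, which $\pi$ sends to $g$. It follows that $\iota(\ker\rho)\subseteq A$ and that $\pi\iota$ is the identity on $\ker\rho$.

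Choose a characteristic finite index subgroup $N_0$ of $W$ inside $\ker\rho$, and put $N_{j+1}=[N_j,N_j]N_j^3$. Let $H_1\leqslant\Aut(W)$ be the kernel of the action on $N_0/N_1$, and let $H=\Inn(W)H_1$. Suppose that $\phi\in H_1$ sends $x$ to a conjugate of $x^{-1}$. Passing to a power of $x$, assume that $x\in N_0$.

The automorphism $\phi$ is trivial on the Frattini quotient of the finite $3$-group $N_0/N_j$. So its order on $N_0/N_j$ is a power of $3$, and in particular odd. Odd powers of $\phi$ send $x$ to conjugates of $x^{-1}$. Hence $x\in g_jx^{-1}g_j^{-1}N_j$ for some $g_j\in W$. Infinitely many $g_j$ lie in one coset $N_0g$. Thus $x$ and $x'=gx^{-1}g^{-1}$ are conjugate in every $N_0/N_j$.

Any homomorphism from $N_0$ to a finite $3$-group kills some $N_j$. So $\iota(x)$ and $\iota(x')$ are conjugate in every finite $3$-group quotient of $A$. By Toinet's theorem that right angled Artin groups are conjugacy $p$-separable \cite{toi}, they are conjugate in $A$. Applying $\pi$, we see that $x$ is conjugate to $x^{-1}$ in $W$.
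\end{proof}

\section{Filling elements of free products}\label{s:free}

In this section $G$ is any finitely generated group which is a non-trivial free product. Let $G=B_1*\dots*B_m*F_k$ be a Grushko decomposition. A \textbf{Grushko tree} is a simplicial tree without leaves on which $G$ acts cocompactly, without inversions and with trivial edge stabilisers, so that the non-trivial vertex stabilisers are exactly the conjugates of the $B_i$. Such an action is minimal. A vertex with non-trivial stabiliser is \textbf{marked}. Edges have length $1$, and $\ell_T$ denotes translation length. We put $\nu(g)=\min_T\ell_T(g)$, the minimum over all Grushko trees.

An element is filling if and only if, in every Grushko tree, it is hyperbolic and its axis meets every orbit of edges. Indeed, if an orbit is missed, then collapsing the other orbits puts the element in a proper free factor. Conversely, a splitting $G=P*P'$ can be refined to a Grushko tree. Centralisers of hyperbolic elements are infinite cyclic because edge stabilisers are trivial.

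\begin{proposition}\label{p:free}
Every filling element of $G$ has a marker of width $4$ with respect to $\nu$.
\end{proposition}

Let $\Omega(T)$ be the set of ends and marked vertices of a Grushko tree $T$. Between any two Grushko trees there is an equivariant map $f\colon T\to T'$ sending edges to edge paths. It is a quasi-isometry, unique up to bounded distance, and it matches the marked vertices. So all the sets $\Omega(T)$ are canonically identified with one set $\Omega$. A hyperbolic element $g$ has a repelling end $g^-$ and an attracting end $g^+$ in $\Omega$.

Each edge of $T$ divides $\Omega$ into two non-empty \textbf{halfspaces} of $T$. Two subsets $U,U'\subseteq\Omega$ \textbf{cross} if each of $U$ and $\Omega-U$ meets each of $U'$ and $\Omega-U'$. Halfspaces of the same tree do not cross. The midpoint of an edge of $T'$ has finite preimage under $f$. Hence:
\begin{enumerate}
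\item[(F)] for every halfspace $U'$ of $T'$ there is a finite set $E$ of edges of $T$ such that every geodesic of $T$ from a point of $U'$ to a point of $\Omega-U'$ contains an edge of $E$.
\end{enumerate}

For $\phi\in\Aut(G)$, let $T^\phi$ be the tree $T$ with $g$ acting as $\phi(g)$. It is again a Grushko tree. The identification $\Omega(T)\to\Omega(T^\phi)$ defines an action of $\Aut(G)$ on $\Omega$ extending that of $G$. Under this action $\phi(g^+)=\phi(g)^+$, and $\phi$ sends the halfspaces of $T^\phi$ to the halfspaces of $T$.

From now on $x$ is filling, and $T$ is a Grushko tree with $\ell=\ell_T(x)=\nu(x)$. Every tree attaining this minimum has exactly $\max(m,1)$ orbits of vertices. Otherwise its quotient graph has an edge which is not a loop and has an unmarked endpoint. Collapsing that edge gives a Grushko tree in which $x$ is strictly shorter.

\begin{lemma}\label{l:whitehead}
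Let $U'$ be a halfspace of any Grushko tree. The edges of $T$ whose halfspaces cross $U'$ form a finite, possibly empty, subtree $\Sigma$. It contains at most $\ell$ edges of the axis of $x$.
\end{lemma}

\begin{proof}
An edge lying between two edges of $\Sigma$ belongs to $\Sigma$. An edge of $\Sigma$ has an edge of $E$ on each side, where $E$ is given by (F). So $\Sigma$ is a finite subtree. Suppose that it contains $\ell+1$ consecutive edges of the axis. Then any two consecutive edges of any translate of the axis lie in a translate of $\Sigma$.

Let $p$ be a leaf of $\Sigma$ and $e$ the edge of $\Sigma$ at $p$. For an edge $d$ at $p$, let $[d]$ be the halfspace of $d$ on the side away from $p$. The set $[e]$ meets both $U'$ and its complement. If $d\neq e$, then $d\notin\Sigma$ and the complement of $[d]$ contains $[e]$. So $[d]$ is contained in $U'$ or disjoint from it.

If $p$ is marked, we may assume that $p\notin U'$, by passing to the complement. Let $\Delta$ be the set of edges $d$ at $p$ with $[d]\subseteq U'$, and put $\Delta^+=\Delta\cup\{e\}$. Since $e\in\Sigma$, the set $\Delta$ is non-empty, and if $p$ is unmarked there is also an edge at $p$ outside $\Delta^+$. The set $\Delta$ is finite: this is clear if $p$ is unmarked, and follows from (F) otherwise. Let $G_p$ be the stabiliser of $p$. We make two observations.

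\emph{The sets $b\Delta^+$, $b\in G_p$, are pairwise disjoint.} Let $1\neq b\in G_p$. The sets $U'$ and $bU'$ do not cross and both omit $p$, so they are disjoint or one contains the other. If $b^{\pm1}U'\subseteq U'$, then $b^{\pm1}$ maps each of the finite sets $\Delta$ and $\Delta^+$ into itself, hence onto itself. So it fixes $e$, which is impossible. Thus $U'\cap bU'=\emptyset$. This gives $b\Delta\cap\Delta^+=\emptyset=\Delta\cap b\Delta^+$. Also $be\neq e$.

\emph{No translate of the axis contains both an edge $d\in\Delta$ and an edge $d'\notin\Delta^+$ at $p$.} Otherwise $d$ and $d'$ lie in some $g\Sigma$. Then each of $[d]\subseteq U'$ and $[d']\subseteq\Omega-U'$ meets both $gU'$ and its complement. So $U'$ crosses $gU'$, a contradiction.

We now modify $T$. For each $b\in G_p$ attach to $p$ a path of length two, with new vertices $bp_1$ and $bp_2$ in this order. Move the end of $be$ from $p$ to $bp_1$, and move the ends of the edges of $b\Delta$ from $p$ to $bp_2$. This is well defined by the first observation. Do the same equivariantly over the orbit of $p$. The result $\hat T$ has no leaves, so it is a Grushko tree, with two more orbits of vertices than $T$.

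Consider a translate of the axis passing through $p$ along edges $d,d'$. By the second observation, if one of them is in $b\Delta$, then the other is in $b\Delta^+$. So the number of new edges inserted between them in $\hat T$ equals the number of members of $\{d,d'\}$ in $G_pe$. Hence $\ell_{\hat T}(x)-\ell$ is the number of translates of $e$ in one period of the axis.

In $\hat T$, exactly one endpoint of $e$ is in the orbit of the unmarked vertex $p_1$. Collapsing the orbit of $e$ therefore gives a Grushko tree in which $x$ has length $\ell$ and which has one more orbit of vertices than $T$. This contradicts the count made before the lemma.
\end{proof}

Fix an edge of the axis of $x$ in $T$, and let $U$ be its halfspace containing $x^+$. Then $xU\subsetneq U$, because $G\neq\Z$ and so every period of the axis contains a marked vertex or a branch point.

\begin{lemma}\label{l:sandwich}
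In every Grushko tree $T'$, the axis of $x$ contains an edge with a halfspace $U'$ such that $x^2U\subseteq U'\subseteq U$.
\end{lemma}

\begin{proof}
Take any edge of that axis, and let $U'$ be its halfspace containing $x^+$. By (F), we have $x^jU\subseteq U'\subseteq x^{-j}U$ for large $j$. So there is a least integer $j$ with $x^jU\subseteq U'$. By Lemma \ref{l:whitehead}, one of $x^{j-1}U$ and $x^{j-2}U$ does not cross $U'$. This set and $U'$ both contain $x^+$ and omit $x^-$, so one contains the other. By the choice of $j$ we get $U'\subseteq x^{j-2}U$. Now replace $U'$ by $x^{2-j}U'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:free}]
Let $s=(\Omega-U,\,x^4U)$. Clearly $s<x^4s$. For $T'$ and $U'$ as in Lemma \ref{l:sandwich},
\begin{equation}\label{e:sandwich}
s^+\subseteq x^2U'\subseteq U'\subseteq\Omega-s^-.
\end{equation}

Let $z$ be hyperbolic, with $z^-\in s^-$ and $z^+\in s^+$. By \eqref{e:sandwich}, in every Grushko tree $T'$ the axis of $z$ contains the segment from an edge $e'$ of the axis of $x$ to $x^2e'$, and the two elements translate along it in the same direction. So the axis of $z$ meets every orbit of edges, and $z$ is filling. If $\nu(z)\leqslant\nu(x)$, choose $T'$ with $\ell_{T'}(z)=\nu(z)\leqslant\ell_{T'}(x)$. Then $zxe'=xze'$, so $z$ commutes with $x$. Hence they are positive powers of one generator of $Z(x)$.

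This proves (M3). Indeed, $s<z^ns$ means that $z^nU\subseteq x^4U\subsetneq U$. The corresponding half-trees are then nested in the same way. So $z$ is hyperbolic, with $z^-\in s^-$ and $z^+\in s^+$.

Now let $t=\phi s$. Applying \eqref{e:sandwich} to $T'=T^\phi$, we find a halfspace $U_t$ of $T$ with $t^+\subseteq U_t\subseteq\Omega-t^-$. As halfspaces of $T$ do not cross, no two translates of $s$ cross. For a chain $t_1<t_2<\cdots$ of translates we have
\begin{equation}\label{e:chain}
U_{t_{i+1}}\subseteq t_i^+\subsetneq\Omega-t_i^-\subseteq U_{t_{i-1}}.
\end{equation}
If the chain separates $a$ from $b$, the edges defining the $U_{t_i}$ lie on the geodesic from $a$ to $b$. By \eqref{e:chain}, each edge occurs at most twice.

If $m\geqslant1$, let $o$ be a marked vertex. Geodesics between points of its orbit are finite, so (M1) holds.

If $m=0$, then $G$ is free of rank at least $2$. Let $o=w^+$, where $w$ is primitive. A geodesic between two points of $\Aut(G)o$ is covered by the axes of two primitive elements and finitely many further edges. Suppose that the edges of $U_{t_i}$ and $U_{t_j}$ lie on one of these axes and that $j\geqslant i+2$. By \eqref{e:chain}, $t_{i+1}$ separates one end of that axis from the other. By the second paragraph of the proof, some primitive element is then filling, which is absurd. So the lengths of the chains are bounded, and (M1) holds again.

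In both cases $o\neq x^\pm$. In the second case this is because $x$ would otherwise commute with $w$, and so lie in $\langle w\rangle$. Thus (M2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Suppose that $x$ lies in a proper free factor, and let $w$ be a basis element of a complementary factor. Then each $wx^j$ is primitive, so $|x^j|\leqslant2$ for all $j$. By \eqref{e:lip}, every $\Aut(F_n)$-invariant homogeneous quasimorphism vanishes on $x$. The same is clear if an automorphism inverts $x$. In both cases $\sacl(x)=0$ by duality. Otherwise, Proposition \ref{p:free} and Lemma \ref{l:marker} with $H=\Aut(F_n)$ give an invariant $q$ with $q(x)\geqslant1/4$ and $D(q)\leqslant18$. Now apply \eqref{e:sacl}.
\end{proof}

\section{Filling elements for connected graphs}\label{s:conn}

We return to the graph product $W$. Assume that $\Gamma$ is connected and that $M=\#V\geqslant2$. Then $W$ is freely indecomposable. An element is filling if and only if it satisfies the hypotheses of Lemma \ref{l:axis}, since in every other case its centraliser contains a direct product of two non-trivial groups.

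Let $\Omega$ be the set of non-trivial elements of the groups $\phi(G_v\times G_w)$, where $\phi\in\Aut(W)$ and $v,w$ are adjacent. We make $\Omega$ a graph, with metric $d$, by joining distinct commuting elements. The group $\Aut(W)$ acts on it by isometries. The graph is connected: $V$ spans a connected subgraph, $\phi(V)$ meets $V$ for each generator $\phi$ of $\Aut(W)$, and every vertex is within distance $1$ of some $\phi(V)$. Let $\nu(g)=\lim d(a,g^nag^{-n})/n$ be the stable translation length.

\begin{proposition}\label{p:conn}
Every filling element $x\in W$ has a marker of width $11M$ with respect to $\nu$.
\end{proposition}

\begin{proof}
Let $u$, $T$ and $e$ be as in Lemma \ref{l:axis} for $y=x$, and write $\ell=\ell_T$. Let $m_j$ be the midpoint of $x^je$. Let $T_j^-$ and $T_j^+$ be the closed half-trees behind and ahead of $m_j$. For $a\in\Omega$, let $\Min(a)\subseteq T$ be the fixed subtree or the axis of $a$. We note three facts.

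(a) The sets $\Min(a)$ cover $T$, because $\Lk(u)\neq\emptyset$.

(b) If $a$ and $b$ commute, then $\Min(a)$ meets $\Min(b)$. So the union of these sets along a path of $\Omega$ is connected.

(c) For each $a\in\Omega$, some $b\in\Omega$ commutes with $a$ and fixes $\Min(a)$ pointwise. If $a$ is elliptic, take $b=a$. Otherwise a group $\phi(G_v\times G_w)$ containing $a$ acts on its axis by translations, and this action has a non-trivial kernel.

Put
$$
\Omega_j^\pm=\{a\in\Omega\mid\Min(a)\cap T_j^\pm\neq\emptyset\},\qquad \Omega_j^0=\Omega_j^-\cap\Omega_j^+ .
$$
Thus $\Omega_j^0$ consists of those $a$ with $m_j\in\Min(a)$, and it is non-empty by (a). By (b), every path from $\Omega_j^-$ to $\Omega_j^+$ meets $\Omega_j^0$. The stabiliser of $x^je$ is centralised by a conjugate of $u$. By (c), $\Omega_j^0$ lies in the ball of radius $2$ about this conjugate. It follows that $\Omega_j^0$ has diameter at most $4$, and that the $2$-neighbourhood of each of $\Omega_j^-$ and $\Omega_j^+$ is connected.

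By (c) and Lemma \ref{l:axis}, each $\Min(a)$ contains fewer than $M$ of the points $m_j$. With (b) this gives, for $j\geqslant0$,
\begin{equation}\label{e:dist}
d(\Omega_i^-,\Omega_{i+j}^+)>j/M-1,\qquad\text{and hence}\quad\nu(x)\geqslant1/M .
\end{equation}
Put $N=10M$ and $s=(\Omega-\Omega_0^+,\ \Omega-\Omega_N^-)$, and take $o\in\Omega_0^0$. By \eqref{e:dist}, the sets $\Omega_i^-$ and $\Omega_{i+M}^+$ are disjoint for all $i$. This gives (M2) with $p=11M$.

Suppose that $\phi s$ crosses $s$. We have $s^-\subseteq\Omega_0^-$ and $s^+\subseteq\Omega_N^+\subseteq\Omega_0^+$. So the $2$-neighbourhood of each of $\phi\Omega_0^-$ and $\phi\Omega_N^+$ meets both $\Omega_0^-$ and $\Omega_0^+$. Being connected, each of them meets $\Omega_0^0$. Then $d(\Omega_0^-,\Omega_N^+)\leqslant8$, contrary to \eqref{e:dist}. Next, a path from $t^-$ to $t^+$, where $t$ is a translate of $s$, must leave $t^-\cup t^+$. The complements of these unions are pairwise disjoint along a chain. So $[a|b]\leqslant d(a,b)$, and (M1) holds.

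Finally, suppose that $s<z^ns$. This means that $\Omega_N^-\cap z^n\Omega_0^+=\emptyset$. By (a), $T_N^-\cap z^nT_0^+=\emptyset$. So $z$ is hyperbolic, its axis contains $[m_0,m_N]$, and it translates in the same direction as $x$. This segment has trivial pointwise stabiliser, so $Z(z)$ is infinite cyclic and $z$ is filling. Put $J=9M$.

If $\ell(z)\leqslant J\ell(x)$, then $zxm_j=xzm_j$ for $0\leqslant j<M$. By Lemma \ref{l:axis}, $z$ commutes with $x$. So they are positive powers of one generator of $Z(x)$.

If $\ell(z)>J\ell(x)$, the points $m_0,m_J,zm_0,zm_J,\dots$ lie in this order on the axis of $z$. By (b), a path from $\Omega_0^0$ to $z^k\Omega_0^0$ makes its first visits to $\Omega_0^0,\Omega_J^0,z\Omega_0^0,z\Omega_J^0,\dots$ in this order. Hence
$$
\nu(z)\geqslant d(\Omega_0^0,\Omega_J^0)\geqslant J\nu(x)-4\geqslant5M\nu(x)>\nu(x).
$$
This proves (M3).
\end{proof}

Now let $\Gamma$ be arbitrary. If $W$ has a filling element, then either $\Gamma$ is disconnected, or $\Gamma$ is connected with at least two vertices, or $W=\Z$. We have defined $\nu$ in the first two cases, and we put $\nu=0$ in the third. Isomorphisms of labelled graphs preserve $\nu$.

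\begin{corollary}\label{c:filling}
Let $x\in W$ be filling, let $\Inn(W)\leqslant H\leqslant\Aut(W)$, and assume that no element of $H$ inverts $x$. Then there is an $H$-invariant homogeneous quasimorphism $q$ on $W$ which satisfies $(\ast)$, $D(q)\leqslant18$ and $q(x)\geqslant1/(11\#V)$. Moreover $|q(g)|\leqslant18|g|$ for all $g$.
\end{corollary}

\begin{proof}
If $W=\Z$, then $H$ is trivial and we take $q=\pm\mathrm{id}$. Otherwise apply Lemma \ref{l:marker} with Proposition \ref{p:free} or \ref{p:conn}. No element of $\bar S$ is filling, so $q$ vanishes on $\bar S$ by $(\ast)$. The last assertion follows from \eqref{e:lip}.
\end{proof}

\section{$\Aut^0$-invariant quotients}\label{s:red}

Let $y$ be irreducible of infinite order, with support $\Lambda$, and put $L=\Lk(\Lambda)$. We call $y$ \textbf{dominated} if one of the following holds:
\begin{itemize}
\item $\Lambda=\{u\}$, and $\Lk(v)\subseteq\St(u)$ for some vertex $v\neq u$ of infinite order;
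\item $\#\Lambda\geqslant2$, and $y$ is conjugate into $P$ for some decomposition $W_{V-L}=P*\Z$.
\end{itemize}

\begin{proposition}\label{p:red}
Let $y\in W_\Lambda$ be as above.
\begin{enumerate}
\item If $y$ is dominated, then $|y^n|\leqslant2$ for all $n$.
\item If $y$ is not dominated, then there are $\alpha\in\Aut(W)$ fixing $L$ pointwise and a lower cone $X$, which is a union of components of $\Gamma-L$, such that $\alpha(y)$ is a filling element of $W_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vertex $v$ of infinite order let $I(v)=\{w\neq v\mid v\leqslant_\tau w\}$. If $g\in W_{I(v)}$, then $v\mapsto vg$ defines an automorphism, and so $|g|=|v^{-1}\cdot vg|\leqslant2$. This settles the case $\Lambda=\{u\}$: either $u\in I(v)$ for some $v$, or we can take $X=\{u\}$ and $\alpha=\mathrm{id}$.

Assume that $\#\Lambda\geqslant2$. Let $Y$ be the set of isolated vertices of $\Gamma-L$ which have infinite order. Let $K_1,\dots,K_m$ be the other components of $\Gamma-L$. Each $W_{K_i}$ is freely indecomposable and is not $\Z$.

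\emph{The union of $Y$ with any of the $K_i$ is a lower cone.} Let $v\leqslant_\tau w$ and $w\notin L$. If $v\in L$, then $\Lambda\subseteq\St(w)$. So $w\in\Lambda$ and $w$ is adjacent to the rest of $\Lambda$, contrary to irreducibility. If $v\in K_i$, then $w\in K_i$. Indeed, either $v$ has finite order and $v\in\St(w)$, or $v$ has a neighbour in $K_i$, and this neighbour lies in $\St(w)$. The claim follows.

Let $C=\{w\in V-L\mid L\subseteq\Lk(w)\}$. Then $\Lambda\subseteq C$, and $C-v\subseteq I(v)$ for every $v\in Y$. If some $v\in Y$ is not in $\Lambda$, then $y$ is dominated and $|y^n|\leqslant2$. So assume that $Y\subseteq\Lambda$.

Put $C_i=C\cap K_i$. By a \emph{block} we mean a non-empty $C_i$ or a single vertex of $Y$. The group $W_C$ is the free product of the groups generated by the blocks. Call $\alpha\in\Aut(W_C)$ \emph{admissible} if on each $W_{C_i}$ it is conjugation by some $g_i\in W_C$. Admissible automorphisms form a group. We extend such an $\alpha$ to $W$ by fixing $L$ and conjugating all of $K_i$ by $g_i$, where $g_i=1$ if $C_i$ is empty. This respects the defining relations, because $W_C$ commutes with $W_L$. The extension of $\alpha^{-1}$ with conjugators $\alpha^{-1}(g_i)^{-1}$ is its inverse. So the extension is an automorphism of $W$ preserving $W_{V-L}$, and we denote it by $\alpha$ as well.

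Choose an admissible $\alpha$ and a union $C'$ of as few blocks as possible such that $\alpha(y)\in W_{C'}$. If some $v\in Y$ is not in $C'$, then $\alpha(y)\in W_{C-v}$. In this case $y$ is dominated and $|y^n|\leqslant2$. So assume that $Y\subseteq C'$. Let $X$ be the union of the components of $\Gamma-L$ which meet $C'$; it is a lower cone. It remains to show that $\alpha(y)$ is filling in $W_X$ and that $y$ is not dominated.

If $C'$ is a single vertex of $Y$, then $W_X=\Z$ and $\alpha(y)$ is filling. If $C'=C_i$, then $\alpha(y)$ is conjugate to $y$. It then has support $\Lambda$ in the connected graph $X=K_i$, which is disjoint from $L$. So it is filling by Lemma \ref{l:axis}.

Suppose that $C'$ contains at least two blocks, so that $W_X$ is a non-trivial free product. If $\alpha(y)$ is not filling, then $\alpha(y)\in P_0$ for a non-trivial decomposition $W_X=P_0*P_0'$. Consider its Bass--Serre tree. For $K_i\subseteq X$, the group $W_{K_i}$ fixes a vertex, and this is the only vertex fixed by its non-trivial subgroup $W_{C_i}$. Since $W_X$ fixes no vertex and $Y\subseteq C'$, the group $W_{C'}$ fixes no vertex either. Hence $W_{C'}=P*P'$, where $P=P_0\cap W_{C'}$, $P'\neq1$, and each $W_{C_i}$ with $K_i\subseteq X$ is conjugate into $P$ or $P'$.

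By the Kurosh theorem, $P$ and $P'$ are free products of free groups and of conjugates of these $W_{C_i}$. Each $i$ occurs exactly once in total. Killing the $W_{C_i}$ shows that the free ranks add up to $\#Y$. So some admissible automorphism carries $P$ onto the group generated by a proper subcollection of the blocks of $C'$. This contradicts the choice of $C'$. Thus $\alpha(y)$ is filling in $W_X$.

Finally, suppose that $y$ is dominated. Then $\alpha(y)\in P$ for some decomposition $W_{V-L}=P*\Z$. Every $W_{K_i}$ is conjugate into $P$. Killing those with $K_i\not\subseteq X$, we obtain $W_X=\bar P*\Z$ with $\alpha(y)\in\bar P$. This is impossible for a filling element.
\end{proof}

\begin{lemma}\label{l:max}
In case {\rm(2)} of Proposition \ref{p:red}, if $X'\subseteq V$ and $R_{X'}(\alpha(y))$ is filling in $W_{X'}$, then $X'\subseteq X$.
\end{lemma}

\begin{proof}
The element $z=R_{X'}(\alpha(y))$ is non-trivial, lies in $W_{X\cap X'}$ and commutes with $W_{L\cap X'}$. Its centraliser in $W_{X'}$ is infinite cyclic, so $L\cap X'=\emptyset$. Therefore $W_{X'}=W_{X\cap X'}*W_{X'-X}$. As $z$ lies in no proper free factor, $X'-X$ is empty.
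\end{proof}

\section{Proof of the main theorems}\label{s:proof}

The following theorem solves Problems 5.2 and 5.3 of \cite{mar}.

\begin{theorem}\label{t:main2}
Let $W$ be a graph product of finitely generated abelian groups, presented as in Section \ref{s:gp}. There is a finite index normal subgroup $H\leqslant\Aut(W)$ such that the following holds for every $x\in W$.
\begin{enumerate}
\item If each irreducible factor of $x$ is reversible or dominated, then $|x^n|\leqslant2\#V$ for all $n$.
\item Otherwise $|x^n|\geqslant|n|/(198\#V)$ for all $n$, and there is an $H$-invariant homogeneous quasimorphism on $W$, Lipschitz for $|\cdot|$, which is non-zero on $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The irreducible factors commute and have disjoint supports. So (1) follows from Lemma \ref{l:rev} and Proposition \ref{p:red}(1).

For each lower cone $X$, let $H_X\leqslant\Aut(W_X)$ be given by Lemma \ref{l:chiral}. The elements $\phi\in\Aut^0(W)$ with $\phi_X\in H_X$ for all $X$ form a finite index subgroup of $\Aut(W)$. Let $H$ be its normal core.

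Suppose that $x$ has an irreducible factor $y$ which is neither reversible nor dominated. After conjugating, $x=yy'$ with $y\in W_\Lambda$ and $y'\in W_L$, where $\Lambda$ is the support of $y$ and $L=\Lk(\Lambda)$. Take $\alpha$ and $X$ from Proposition \ref{p:red}(2). Then $R_X(\alpha(x))=\alpha(y)$. This element is filling in $W_X$. It is not reversible, so no element of $H_X$ inverts it.

Let $q_0$ be the $H_X$-invariant quasimorphism given by Corollary \ref{c:filling}, and put $q=q_0\circ R_X\circ\alpha$. It is $H$-invariant by Lemma \ref{l:cone} and the normality of $H$, and $q(x)\geqslant1/(11\#V)$. The automorphism $\alpha$ preserves $\bar S=\Aut^0(W)S$. By Lemma \ref{l:cone}, $R_X$ sends each element of $\bar S$ to $1$ or to an element of the corresponding generating set of $W_X$. So $|q(g)|\leqslant18|g|$ for all $g$. Taking $g=x^n$ proves (2).
\end{proof}

Theorem \ref{t:main} is a special case. In a right angled Coxeter group no element is dominated, and by Lemma \ref{l:rev} a reversible irreducible element is conjugate to its inverse. A right angled Artin group is torsion free, so by the same lemma no irreducible element is reversible.

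\begin{example}\label{e:sharp}
Let $n\geqslant3$. Take vertices $v_1,\dots,v_n$, with $v_i$ adjacent to $v_j$ when $|i-j|\geqslant2$. Add a vertex $z$ adjacent to $v_1,\dots,v_{n-1}$, a vertex $z'$ adjacent to $v_2,\dots,v_n$, and leaves $a$ and $a'$ attached to $z$ and $z'$. In the right angled Artin group of this connected graph, $x=v_1\cdots v_n$ is irreducible and its support has empty link. So $x$ is not dominated, and it is undistorted. On the other hand,
$$
x^{n-1}=\prod_{r=1}^{n-1}(v_1\cdots v_{n-r})\cdot\prod_{r=1}^{n-1}(v_{n-r+1}\cdots v_n)\in W_{I(a)}W_{I(a')},
$$
in the notation of the proof of Proposition \ref{p:red}. Hence $|x^{n-1}|\leqslant4$, and $0<\lim_k|x^k|/k\leqslant4/(\#V-5)$.
\end{example}

We turn to quasimorphisms invariant under all automorphisms. Write the irreducible factors of $x$ which have infinite order as $r_1^{k_1},\dots,r_p^{k_p}$, where $r_i$ generates the centraliser of the $i$-th factor in its parabolic closure. This centraliser is infinite cyclic by Lemma \ref{l:axis}. Each $r_i$ is irreducible. It is not a proper power in $W$, as one sees by retracting onto its parabolic closure. Replacing some $r_i$ by their inverses, we arrange that $r_j\in\Aut(W)r_i$ whenever $r_j^{-1}\in\Aut(W)r_i$. Put
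$$
\mu_i=\sum_{j\,:\ r_j\in\Aut(W)r_i}k_j .
$$
We call $r_i$ \textbf{essential} if it is not dominated, no automorphism inverts it, and $\mu_i\neq0$. Recall that $\Phi$ is the group of labelled graph automorphisms.

\begin{theorem}\label{t:sacl}
For $x\in W$ the following are equivalent.
\begin{enumerate}
\item Some $r_i$ is essential.
\item Some $\Aut(W)$-invariant homogeneous quasimorphism is non-zero on $x$.
\item $\sacl(x)>0$.
\item $\sacl(x)\geqslant1/(396\,\#V\,\#\Phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Renumber so that $r_1,\dots,r_n$ are essential and represent, without repetition, the orbits which contain an essential element. Let $q$ be an $\Aut(W)$-invariant homogeneous quasimorphism. It vanishes on elements of finite order and on elements inverted by an automorphism. It vanishes on dominated elements by Proposition \ref{p:red}(1) and \eqref{e:lip}. Hence
\begin{equation}\label{e:sum}
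q(x)=\mu_1q(r_1)+\dots+\mu_nq(r_n).
\end{equation}
So (2) implies (1). Clearly (4) implies (3), and (3) implies (2) by duality.

Assume (1). By Proposition \ref{p:red}, each $r_j$ with $j\leqslant n$ has an automorphic image $z_j$ which is filling in $W_{X_j}$ for a lower cone $X_j$, and which satisfies the conclusion of Lemma \ref{l:max}. For $\gamma\in\Phi$, the same is true of $\gamma z_j$ and $\gamma X_j$. Write $\nu_X$ for the function $\nu$ of $W_X$. Renumber again so that the pair $(\#X_1,\nu_{X_1}(z_1))$ is lexicographically largest, and put $X=X_1$.

Let $H'=\{\phi_X\mid\phi\in\Aut^0(W)\}$. This group contains $\Inn(W_X)$. By Lemma \ref{l:cone}, its elements extend to automorphisms of $W$, so none of them inverts $z_1$. Let $q_0$ be given by Corollary \ref{c:filling} for $z_1\in W_X$ and $H'$, and put
$$
q=\sum_{\gamma\in\Phi}q_0\circ R_X\circ\gamma .
$$
This quasimorphism is $\Aut(W)$-invariant, and $D(q)\leqslant18\#\Phi$.

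Suppose that $q_0(R_X(\gamma z_j))\neq0$. By $(\ast)$, the element $R_X(\gamma z_j)$ is filling in $W_X$. So $X\subseteq\gamma X_j$ by Lemma \ref{l:max}. The choice of $X_1$ gives $X=\gamma X_j$ and $\nu_X(\gamma z_j)\leqslant\nu_X(z_1)$. By $(\ast)$ again, $\phi(\gamma z_j)$ commutes with $z_1$ for some $\phi\in H'$. Both elements lie in the infinite cyclic centraliser of $z_1$ in $W_X$, and neither is a proper power. So $\phi(\gamma z_j)=z_1^{\pm1}$. As $\phi$ extends to $W$, we conclude that $j=1$ and that the sign is positive.

Thus $q(z_j)=0$ for $j>1$, while every non-zero term of $q(z_1)$ equals $q_0(z_1)$. By \eqref{e:sum}, $|q(x)|\geqslant q_0(z_1)\geqslant1/(11\#V)$. Now \eqref{e:sacl} gives (4).
\end{proof}

\section{Problems}

We have not tried to optimise the numerical constants.

\begin{problem}
What is the infimum of the positive values of $\sacl$ on $F_n$? Does it depend on $n$?
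\end{problem}

The factor $\#\Phi$ in Theorem \ref{t:sacl} comes only from the final summation, and Theorem \ref{t:free} shows that it is not needed for free groups.

\begin{problem}
Is there a constant $c>0$ such that every positive value of $\sacl$ on every $W$ is at least $c/\#V$?
\end{problem}

Proposition \ref{p:free} holds for all finitely generated free products, whereas Section \ref{s:red} uses the known generators of $\Aut(W)$.

\begin{problem}
Let $G$ be a hyperbolic group or a compact special group. Is every element which generates an unbounded subgroup in the $\Aut$-invariant word norm detected by a homogeneous quasimorphism invariant under a finite index subgroup of $\Aut(G)$?
\end{problem}

\end{document}
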